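# Exact cluster statistics and sharp boundaries of the chaotic Griffiths phase in heterogeneous map networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of globally coupled Chialvo maps suggest that quenched parameter disorder alone can produce a chaotic Griffiths phase. We prove that this mechanism operates in the thermodynamic limit. In an explicit deterministic network, arbitrarily weak disorder opens a critical phase whose boundaries tend to the couplings $2/3$ and $8/9$. There the clustered fraction keeps fluctuating, exactly one Lyapunov exponent is positive at every system size, and the cluster-size exponent is exactly $2$. The proof rests on a general theory of populations that lock to their mean field. It gives the cluster statistics in closed form and bounds the number of positive Lyapunov exponents independently of size. For Chialvo neurons started from a common state and observed over any fixed time window, the limiting distribution either decays exponentially or has exponent $2$. We also exhibit a disorder law that yields a true coupling-dependent exponent, which we calculate. For the Chialvo network at intermediate coupling, the infinite-time statements assume locking.

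## 1. Introduction

Globally coupled chaotic units can synchronize, split into clusters, or move incoherently [1]. For neuronal populations, an important question is whether scale-free activity requires tuning to a transition between such states. Griffiths phases [2] offer an alternative, since quenched disorder can spread critical behavior over an interval of parameters [3].

Shinoda and Kaneko [4] found a chaotic Griffiths phase in maps coupled on random graphs. Its signatures are intermittent clustering, a cluster-size distribution $P(s)\sim s^{-\alpha}$, and a subextensive number $N_+\sim N^\beta$ of positive Lyapunov exponents. Shinoda [5] recently related $\alpha$ to cluster growth and shrinkage under a scale-covariance approximation. Velez-Rojas and Cosenza [6] then reported the same signatures without topological disorder, in globally coupled heterogeneous Chialvo maps [7]. Their evidence is numerical, with $N\le16000$. They locate the phase by a chosen fluctuation threshold, fit coupling-dependent exponents $\alpha$, and find $\beta\approx0$.

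Several ingredients of a theory are known. Coherent heterogeneous populations admit low-dimensional descriptions, with states that depend smoothly on the disordered parameter [8,9]. Weak noise can cause anomalous fluctuations under global coupling [10]. Subextensive Lyapunov bands were studied in [11], and the suppression of unstable directions by coupling was proved for finite networks in [12]. Cluster counts of independent points have Poisson limits [13], and latent variables can generate power laws without tuning [14]. To our knowledge, however, a chaotic Griffiths phase induced by parameter disorder has not been established analytically.

In this article we establish one. In Section 2, we introduce the networks and their response curves. In Section 3, we derive the three signatures from these curves and apply the results to Chialvo maps. In Section 4, we solve a chaotic network with no unverified hypothesis. Section 5 contains the conclusions.

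## 2. Response curves in networks of heterogeneous neurons

Let $z=(x,y)$ and $\gamma=1-\epsilon\in(0,1)$. We consider

$$
\begin{aligned}
x_{t+1}(i)&=\gamma f(z_t(i),k_i)+\epsilon h_t,\qquad y_{t+1}(i)=g(z_t(i)),\\
h_t&=\frac1N\sum_{j=1}^N f(z_t(j),k_j).
\end{aligned}\tag{1}
$$

The $k_i$ are independent samples from a density $w$ on a compact interval $K$, and $w$ is continuous in the interior of $K$. The maps are $C^2$, with bounded first and second derivatives on a convex invariant region. The letter $B$ denotes positive constants, independent of $N$ and $t$, that may change from line to line.

The network of [6] has

$$f=x^2e^{y-x}+k,\qquad g=0.89y-0.18x+0.28,\tag{2}$$

with $w$ uniform on $[0.026,0.03]$. A rectangle $[0,x_+]\times[y_-,y_+]$ is invariant if $y_+$, $x_+$ and $-y_-$ are chosen large enough, in that order.

Drive a test neuron of parameter $k$ with the mean field $h_t$ of the actual network, starting from a point independent of $k$. Call its state $Z_t(k)=(X_t(k),Y_t(k))$ and its Jacobian $J_t(k)$. We refer to $X_t$ as the *response curve*. Transient amplification is measured by

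$$C_t=\max_{0\le n\le t}\ \max_{k\in K}\ e^{\eta n}\|J_{t-1}(k)\cdots J_{t-n}(k)\|\ \ge1 .$$

Write $\operatorname{freq}$ for the upper asymptotic frequency of a set of times. A family of trajectories, one for each $N$, is **locked** if:

- **(L1)** for each $N$, $\max_i|z_t(i)-Z_t(k_i)|\to0$ as $t\to\infty$;
- **(L2)** for some $\eta>0$, $\sup_N\operatorname{freq}\{C_t>R\}\to0$ as $R\to\infty$.

Thus each neuron eventually forgets perturbations of its own state. The mean field may be chaotic, and arbitrarily large bursts of instability are allowed.

**Lemma 1.** *Under* (L2), $\sup_N\operatorname{freq}\{\|X_t'\|_\infty+\|X_t''\|_\infty>R\}\to0$ *as* $R\to\infty$.

*Proof.* Differentiating in $k$ gives $Z'_{t+1}=J_tZ_t'+O(1)$, so $|Z_t'|\le BC_t$. A second differentiation gives $Z''_{t+1}=J_tZ_t''+O(C_t^2)$. With $C_t^*=\max_{n\le t}e^{-\eta n/4}C_{t-n}$, it follows that

$$|Z_t''|\le BC_t\sum_{n<t}e^{-\eta n}C_{t-n-1}^2\le B(C_t^*)^3 .$$

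Put $V_t=\max\{0,\ln(C_t^*/R)\}$ for $R\ge1$. Since $C_t\le BC_{t-1}$, the increments of $V_t$ are bounded above. If $C_t\le R$, then $V_t=\max\{0,V_{t-1}-\eta/4\}$. Summing the increments and using $V_t\ge0=V_0$ gives $\operatorname{freq}\{C_t^*>R\}\le B\operatorname{freq}\{C_t>R\}$. ∎

We identify curves that differ by a constant. The sets

$$\mathcal X_R=\{X:\|X'\|_\infty+\operatorname{Lip}(X')\le R\}$$

are then compact in $C^1$. By Lemma 1, the distribution of $X_t$ over the times $t<T$ has subsequential limits as $T\to\infty$ and then $N\to\infty$. Let $\mu$ be any such limit. It is a probability measure on $\bigcup_R\mathcal X_R$. Limits below are taken along the same subsequences, and the results hold for every $\mu$.

## 3. Characterizing the phase in the thermodynamic limit

As in [6], we sort the activations and link consecutive values whose gap is at most $\delta_N$. The thresholds calibrated there for $N=1000$ and $N=16000$ give $N\delta_N=0.022$ and $0.0226$. We therefore set $\delta_N=\Delta/N$, with any $\Delta>0$.

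Let $p_t$ be the fraction of neurons in clusters of size at least two, and let $\sigma(p)$ be its temporal standard deviation. Let $n(s)$ be the limiting time-averaged number of clusters of size $s$ per neuron. The distribution $P(s)$ is $n(s)$ normalized over $s\ge2$.

For a curve $X$, define the density of activations and the *crowding* of a neuron by

$$\rho_X(x)=\sum_{k:X(k)=x}\frac{w(k)}{|X'(k)|},\qquad \zeta=\Delta\,\rho_X(X(k)),$$

with $\zeta=\infty$ where $X'(k)=0$. The symbols $\mathbb P$ and $\mathbb E$ refer to independent draws of $X$ from $\mu$ and $k$ from $w$.

**Theorem 1.** *For almost every disorder sequence and every locked family,*

$$n(s)=\mathbb E\big[e^{-2\zeta}(1-e^{-\zeta})^{s-1}\big].\tag{3}$$

*The temporal distribution of $p_t$ converges to the $\mu$-distribution of*

$$p[X]=1-\int_K e^{-2\zeta}\,w(k)\,dk.\tag{4}$$

The response curve depends chaotically on all the $k_i$, so the activations are not independent samples. We overcome this by making the classical Poisson limit [13] uniform over curves.

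**Lemma 2.** *Almost surely, for all $R$ and $s$, the number $G_s$ of clusters of size at least $s$ satisfies*

$$\frac{G_s}{N}-\int\rho_Xe^{-\Delta\rho_X}(1-e^{-\Delta\rho_X})^{s-1}dx\to0 .\tag{5}$$

*The convergence is uniform over $X\in\mathcal X_R$ and over configurations with $\max_i|x(i)-X(k_i)|\le N^{-3/2}$. The integral is continuous in $X\in C^1$.*

*Proof.* We first compute expectations. Take deterministic curves $X_N\to X$ in $C^1$, points $X_N(k_i)$, and thresholds with $N\delta_N\to\Delta$.

The critical values and endpoint values of $X$ form a compact set $E$, which is null by Sard's theorem. Cover $E$ by finitely many open intervals of total length $\xi$. Leftmost points of distinct clusters are more than $\delta_N$ apart, so at most $\xi/\delta_N+O(1)$ clusters start in this cover.

Outside the cover, $\rho_{X_N}\to\rho_X$ uniformly and $\rho_X$ is continuous, by the inverse function theorem. Given a point at such an $x$, the other points, magnified by $N$, converge locally to a Poisson process of intensity $\rho_X(x)$. The given point starts a cluster of size at least $s$ when its left gap exceeds the threshold and the next $s-1$ gaps do not. The limiting probability is $e^{-\Delta\rho_X}(1-e^{-\Delta\rho_X})^{s-1}$.

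Letting $\xi\to0$ proves (5) in expectation. The integrand is at most $1/(e\Delta)$, so dominated convergence proves continuity. Compactness then makes the convergence of expectations uniform on $\mathcal X_R$.

We next prove concentration. The quantity $W_j=N-G_1-\dots-G_j$ counts runs of $j$ consecutive linked gaps, including overlapping runs. It is nondecreasing in the threshold, and moving one point changes it by at most $j+1$. By the bounded-differences inequality [15], it deviates from its mean by more than $\xi N$ with probability at most $2e^{-2\xi^2N/(j+1)^2}$.

The set $\mathcal X_R$ has an $r$-net in the supremum norm with at most $\exp(Br^{-1/2})$ elements [16]. For $r=N^{-3/2}$, this is $\exp(BN^{3/4})$. A union bound and the Borel–Cantelli lemma give almost sure concentration simultaneously on the net, at both thresholds $\delta_N\pm4r$.

Every configuration in the statement lies within $2r$ of a net configuration. Their sorted gaps therefore differ by at most $4r$. Its $W_j$ is squeezed between the two net values, which have the same limit after division by $N$. ∎

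*Proof of Theorem 1.* By (L1) and Lemma 1, Lemma 2 applies outside a set of times of arbitrarily small frequency. There are $G_s-G_{s+1}$ clusters of size $s$, and $1-p_t=(G_1-G_2)/N$. Average over time and change variables from $x$ to $k$. ∎

Equation (3) reduces criticality to the geometry of the response. Call a curve *folded* if it is nonconstant and its slope vanishes somewhere in $K$.

**Theorem 2.** *Let $n(s)$ be given by* (3), *with $w$ uniform.*

*(a) In all cases, $n(s)=o(s^{-2})$.*

*(b) If folded curves have positive probability, then $\sum_{m\ge s}m\,n(m)\ge1/(B\ln s)$ for large $s$. Hence the susceptibility $\chi=\sum_s s^2n(s)$ is infinite, and no asymptotic exponent other than $2$ is possible. If folded curves with finitely many critical points have positive probability, then for large $s$*

$$\frac1{B\,s^2\ln^2s}\le P(s)=o(s^{-2}).\tag{6}$$

*(c) If $|X'|$ is almost surely bounded below by a positive constant, then $P(s)$ decays exponentially.*

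*Proof.* Put $q=e^{-\zeta}$. The function $s^2q^2(1-q)^{s-1}$ is uniformly bounded and tends to zero pointwise, which proves (a). In case (c), the curves are monotone and $\zeta$ is bounded, which gives exponential decay.

For (b), take a folded $X\in\mathcal X_R$. Some component of $\{X'\ne0\}$ has an endpoint $k_0$ with $X'(k_0)=0$. On that component, $\zeta$ is finite almost everywhere and $\zeta\ge\Delta w/(R|k-k_0|)$. Restricting to a positive-probability set of curves with common constants gives $\mathbb P(L\le\zeta<\infty)\ge1/(BL)$ for large $L$. The first claim follows because, for $0<q\le1/s$,

$$\sum_{m\ge s}mq^2(1-q)^{m-1}=(1-q)^{s-1}[1+(s-1)q]\ge e^{-1}.$$

Suppose now that $X$ has finitely many critical points. On a one-sided neighborhood of $X(k_0)$, the density $\rho_X$ is locally Lipschitz and diverges at $X(k_0)$. Summing over branches gives

$$|\rho_X'|\le\sum \frac{wR}{|X'|^3}\le \frac{R\rho_X^3}{w^2}.$$

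The set $\{L\le\Delta\rho_X\le L+1\}$ thus has length at least $1/(BL^3)$. Weighting by $\rho_X$ yields

$$\mathbb P(L\le\zeta\le L+1)\ge\frac1{BL^2}.\tag{7}$$

For $L=\ln s$, the integrand of (3) is at least $e^{-3}s^{-2}$ on this event. This proves (6). ∎

The logarithm in (6) cannot be improved in general. For a parabola with an interior vertex, $\zeta$ has density exactly $4\Delta w^2/(|X''|\zeta^2)$ at large $\zeta$.

Locking also determines the Lyapunov signature. We define the exponents as upper growth rates of singular values and use a volume argument of the kind familiar for compact cocycles [17].

**Theorem 3.** *In a locked family, $N_+$ is bounded independently of $N$. In particular, $\beta=0$ whenever the family is chaotic.*

*Proof.* The Jacobian of (1) is block diagonal plus a matrix of rank one. Its Euclidean norm is at most $e^\Lambda$, with $\Lambda>0$ independent of $N$. A product of $\tau$ Jacobians differs from the product of their block-diagonal parts by a matrix of rank at most $\tau$.

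Choose $\xi>0$ with $\xi\Lambda-(1-\xi)\eta/2\le-\eta/4$. Choose $R$ with $\operatorname{freq}\{C_t>R\}\le\xi$ for all $N$, and then $\tau$ with $2R\le e^{\eta\tau/2}$.

Consider a block of $\tau$ steps ending at a late time $t$ with $C_t\le R$. By (L1), its block-diagonal product has norm at most $2Re^{-\eta\tau}\le e^{-\eta\tau/2}$. At most $\tau$ singular values of the full product can exceed this number. On every block, all singular values are at most $e^{\Lambda\tau}$.

For each long time interval, one of the $\tau$ possible alignments of blocks has a fraction at most $\xi+o(1)$ of endpoints with $C_t>R$. The growth rate of $m$-dimensional volumes, for $m>\tau$, is therefore at most

$$\tau\Lambda+(m-\tau)\left[\xi\Lambda-(1-\xi)\frac\eta2\right]\le\tau\Lambda-(m-\tau)\frac\eta4.$$

This is negative for $m>\tau(1+4\Lambda/\eta)$, and then so is the $m$th exponent. ∎

For Chialvo maps, one conclusion needs no locking assumption.

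**Corollary.** *Start all neurons of* (1)–(2) *from a common state. Fix any coupling and any finite window of positive times, after a transient of any length, and let $N\to\infty$. Almost surely,* (3) *and* (4) *hold with $\mu$ uniform over the limiting response curves in that window. If one of these curves is folded, $P(s)$ obeys* (6). *Otherwise it decays exponentially.*

*Proof.* Here $z_t(i)=Z_t(k_i)$ exactly. By induction on $t$ and the strong law of large numbers, $Z_t$ converges in $C^2$ to the solution of the test-neuron recursion with $h_t=\int f(Z_t(k),k)w(k)\,dk$. Lemma 2 therefore applies. The limiting $X_t$ extends analytically to all real $k$ and satisfies $X_t(k)\ge\gamma k$. It is thus nonconstant and has finitely many critical points in $K$. Apply Theorem 2. ∎

In this setting a coupling-dependent exponent cannot be asymptotic. The kernel in (3) is concentrated at $\zeta=\ln s+O(1)$, so the fitting range $10\le s\le1000$ of [6] probes roughly $2.3\le\zeta\le6.9$. This suggests reading the fitted exponents as local slopes set by the bulk distribution of crowding.

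## 4. A solvable network with parameter heterogeneity alone

We now drop the recovery variable and take

$$f(x,k)=-3x+k\phi(x),\qquad \phi(x)=2+\cos(2\pi x-\pi/4),\qquad K=[0,A].\tag{8}$$

Here $x\in\mathbb R$ is an unwrapped phase, $\phi$ is a phase-response function, and $k$ is a stimulus strength. The dynamics is well defined modulo a common integer shift of all phases.

Without disorder, every difference $x(i)-x(j)$ is multiplied by $-3\gamma$ at each step. For distinct initial states and any fixed threshold, eventually $p_t=0$ if $\epsilon<2/3$ and $p_t=1$ if $\epsilon>2/3$. There is no intermediate phase.

For $A>0$, write $\Delta=\kappa A$ and define

$$u_-(\epsilon)=\frac{\gamma(1-9\gamma)}{1-9\gamma^2}.$$

**Theorem 4.** *For $\epsilon\in(0,1)\setminus\{2/3,8/9\}$ there is $A_0>0$, independent of $N$ and $\kappa$ and locally uniform in $\epsilon$, such that* (a)–(c) *hold for $0<A<A_0$, almost every disorder sequence, and Lebesgue-almost every initial state at each $N$.*

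*(a) If $\epsilon<2/3$, then $N_+=N$. If $\epsilon>2/3$, the network is locked and $N_+=1$ for every $N$.*

*(b) Let the disorder be uniform. For $2/3<\epsilon<8/9$, the distribution $P(s)$ obeys* (6), *so $\alpha=2$ and $\chi=\infty$. For $\epsilon>8/9$, it decays exponentially and $\chi<\infty$.*

*(c) Let $k/A$ be the product of two independent uniform variables on $[0,1]$. For $\epsilon>8/9$, we have $P(s)=s^{-\alpha+o(1)}$ with*

$$\alpha=2+\frac{u_-(\epsilon)+O(A)}{\kappa}>2.\tag{9}$$

*(d) For uniform disorder and fixed $\kappa$ and $\epsilon>2/3$, the thermodynamic value of $\sigma(p)$ has a positive limit as $A\to0$. For $\kappa=1/12$, this limit exceeds $0.15$ on a neighborhood of $\epsilon=8/9$.*

Thus the criterion $\sigma(p)>0.12$ of [6] is met on an open part of the critical interval. It is also met just beyond that interval, whereas the divergence of $\chi$ locates the boundary for every resolution $\Delta$.

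*Proof.* Put $\lambda=3\gamma$ and $d=-f_x\in[d_-,d_+]$, where $d_\pm=3\pm2\pi A$. Take $2\pi A\le1/2$. All $O(A)$ estimates are uniform in $N$.

*Step 1: Lyapunov exponents.* The Jacobian is

$$M=-(\gamma I+\epsilon\mathbf1\mathbf1^{\mathsf T}/N)\operatorname{diag}(d_i).$$

Its singular values are at least $\gamma d_-$, which exceeds $1$ when $\epsilon<2/3$ and $A$ is small.

From now on, $\epsilon>2/3$ and $A$ is so small that $\gamma d_+<1$. Each driven neuron is then a global contraction. The network is locked with $C_t=1$, and $X_t'$ and $X_t''$ are uniformly bounded.

The matrix $-M$ is positive with row sums at least $d_->1$, so the first exponent is positive. For a vector with $\min v\le0\le\max v$, the oscillation $\operatorname{osc}v=\max v-\min v$ satisfies

$$\|v\|_\infty\le\operatorname{osc}v,\qquad \operatorname{osc}(Mv)\le\gamma d_+\operatorname{osc}v.$$

Consider the hyperplane of vectors whose image at time $t$ has zero sum. Such vectors satisfy $\min v\le0\le\max v$ at all earlier times, because $-M$ preserves strict positivity. The second singular value of the $t$-step product is therefore at most $2\sqrt N(\gamma d_+)^t$. This proves (a).

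*Step 2: distortion bounds independent of $N$.* We follow expanding curves, as in the method of standard pairs [18]. Let $m_t=\langle x_t\rangle$, where brackets denote the population average, so that $m_{t+1}=h_t$. Start the test neurons at $m_0$. By Fubini's theorem, it suffices to treat almost every point of each line of initial states parallel to $\mathbf 1$.

Parametrize the image of such a line at time $t$ by $m_t$. For any actual or test neuron, let $v_t=\partial x_t/\partial m_t$. Then $v_0=1$, $\langle v_t\rangle=1$, and

$$\dot h_t=-\langle d\,v_t\rangle,\qquad v_{t+1}=\epsilon+\frac{\gamma d\,v_t}{\langle d\,v_t\rangle},$$

where a dot differentiates a time-$t$ quantity with respect to $m_t$. Induction gives $0<v_t\le2$ and $d_-\le|\dot h_t|\le d_+$, which also justifies the parametrization. With $F=f_{xx}v_t^2+f_x\dot v_t$, a second differentiation gives

$$\ddot h_t=\langle F\rangle,\qquad \dot v_{t+1}\dot h_t^{\,2}=\gamma F-(v_{t+1}-\epsilon)\langle F\rangle .$$

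Since $0<v_{t+1}-\epsilon\le3\gamma$ and $f_{xx}=O(A)$,

$$\max|\dot v_{t+1}|\le\frac{4\gamma d_+}{d_-^2}\max|\dot v_t|+O(A)\le0.64\max|\dot v_t|+O(A).$$

Hence $\ddot h_t=O(A)$.

The slope $u_t=X_t'$ obeys $u_{t+1}=\gamma[f_xu_t+\phi(X_t)]$. Differentiating gives

$$\dot u_{t+1}\dot h_t=\gamma[f_x\dot u_t+(f_{xx}u_t+\phi')v_t],$$

so $|\dot u_t|\le B$.

*Step 3: statistics of the mean field.* Since $m_{t+1}=-3m_t+O(A)$, the limit $\theta_t=\lim_n(-3)^{-n}m_{t+n}$ exists and satisfies

$$\theta_{t+1}=-3\theta_t,\qquad \theta_t=m_t+O(A).$$

It is continuous in $m_t$, and it is injective because distinct values of $m_t$ separate exponentially.

Let $\mathcal P_t$ partition the initial line according to the integer part of $\theta_t$. Up to endpoints, each cell splits into three cells of $\mathcal P_{t+1}$. On a cell, $m_t$ covers an interval of length $1+O(A)$, and each earlier $m_j$ covers one of length $O(2^{j-t})$. By Step 2, $\partial m_t/\partial m_0$ varies on the cell by a factor $e^{O(A)}$. Each of the three subcells therefore has conditional Lebesgue probability $1/3+O(A)$.

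Fix $n$, and let $E_t$ be any unions of cells of $\mathcal P_{t+n}$. Apply the strong law for bounded martingale differences to each residue class of $t$ modulo $n$. Almost everywhere,

$$\frac1T\sum_{t<T}\big[\mathbf 1_{E_t}-\operatorname{Prob}(E_t\mid\mathcal P_t)\big]\to0.\tag{10}$$

After a transient that is uniform along the line, all test neurons are within $O(A)$ of $m_t$. The slope recursion becomes $u_{t+1}=-\lambda u_t+\gamma\phi(\theta_t)+O(A)$. Uniformly in $k$, therefore,

$$u_{t+n}(k)=\gamma\sum_{j=0}^{n-1}(-\lambda)^j\phi(\theta_{t+n-1-j})+O(A+\lambda^n).\tag{11}$$

Since $1\le\phi\le3$, the corresponding infinite series lies between $u_-=\gamma(1-3\lambda)/(1-\lambda^2)$ and $u_+=\gamma(3-\lambda)/(1-\lambda^2)>0$. Both bounds are attained on the period-two orbit $\{1/8,5/8\}$ modulo one, where $\phi$ alternates between $3$ and $1$. The lower bound changes sign at $\epsilon=8/9$.

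*Step 4: the critical interval.* Let $\epsilon<8/9$, so that $u_-<0$, and put $u_*=\frac12\min(|u_-|,u_+)$. Fix $n$ large and take $A$ small.

Each cell of $\mathcal P_t$ contains points with $\theta_t\equiv1/8$ and $\theta_t\equiv5/8$. By (11), $u_{t+n}(k)$ covers $[-u_*,u_*]$ on that cell. By Step 2, it is Lipschitz in $m_t$. For any interval $I\subset[-u_*,u_*]$, the event $u_{t+n}(k)\in I$ thus contains an $m_t$-interval of length $|I|/B$.

Cells of $\mathcal P_{t+n'}$ fill at least half of that interval, for some $n'$ depending on $|I|$ but not on $t$ or $N$. By bounded distortion and (10), the event has lower frequency at least $|I|/B$. Apply this to rational $k$ and closed rational $I$, pass to the weak limit, and extend by continuity. We obtain

$$\mu\{X:X'(k)\in I\}\ge|I|/B\qquad(k\in K,\ I\subset[-u_*,u_*]).\tag{12}$$

The limiting curves are analytic. Indeed, $\gamma|f_x|\le\lambda'<1$ for $x$ in a thin complex strip and $k$ near $K$. For complex $k$ close enough to $k_0\in K$, induction gives

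$$|X_t(k)-X_t(k_0)|\le\frac{3\gamma|k-k_0|}{1-\lambda'},$$

which keeps $X_t(k)$ in that strip. Montel's theorem carries analyticity to the limits.

If folded curves have positive probability, Theorem 2(b) now gives (6). Otherwise, almost every curve is constant or has no critical point, so $\zeta=\kappa/|X'(k)|$. Taking $I=[\kappa/(L+1),\kappa/L]$ in (12) gives (7), and hence (6) again.

For $\epsilon>8/9$, Eq. (11) gives $X'\ge u_--O(A)>0$ almost surely. Theorem 2(c) completes the proof of (b).

*Step 5: a coupling-dependent exponent.* For the disorder in (c), $w(k)=A^{-1}\ln(A/k)$. The variable $\ell=\ln(A/k)$ has density $\ell e^{-\ell}$. The curves are increasing, so $\zeta=\kappa\ell/X'(k)$.

Let $u_0$ be the essential infimum of $X'(0)$ under $\mu$. By (10), $\theta_t$ follows the period-two orbit closely for any prescribed number of steps with positive frequency, uniformly in $N$. Together with (11), this gives $u_0=u_-+O(A)>0$.

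Large $\zeta$ forces large $\ell$, and $X'(k)=X'(0)+O(e^{-\ell})$. Thus $\zeta>L$ requires $\ell>(u_0-o(1))L/\kappa$. Conversely, for any $\xi>0$ the event $X'(0)<u_0+\xi$ has positive probability. On it, $\ell>(u_0+2\xi)L/\kappa$ implies $\zeta>L$ for large $L$. Hence

$$\mathbb P(\zeta>L)=e^{-(\omega+o(1))L},\qquad \omega=u_0/\kappa.$$

In (3), values $\zeta\le(1-\xi)\ln s$ contribute less than any power of $s$. The remaining values contribute at most $s^{-(2+\omega)(1-\xi)+o(1)}$. For a lower bound, the event $\ln s<\zeta\le(1+\xi)\ln s$ has probability $s^{-\omega+o(1)}$, and the integrand there is at least $e^{-1}s^{-2(1+\xi)}$. Letting $\xi\to0$ proves (9).

*Step 6: intermittency.* By (10), each triadic interval of length $3^{-n}$ is visited by $\theta_t\bmod1$ with upper and lower frequencies $(1/3+O(A))^n$. As $A\to0$, Eq. (11) therefore shows that the slope converges in distribution, uniformly in $k$, to

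$$U=\frac{2\gamma}{1+\lambda}(1+r),\qquad r=\frac{1+\lambda}2\sum_{j\ge0}(-\lambda)^j\cos(2\pi\theta_{-j}-\pi/4).$$

Here $(\theta_j)$ is the stationary process of $\theta\mapsto-3\theta\bmod1$ with uniform marginals.

By (4), $p$ converges in distribution to $1-e^{-2\kappa/|U|}$. Away from $U=0$ this holds because the curve is monotone. Near $U=0$ it holds because $\zeta\ge\kappa/|X'|$ is large.

The shift $\theta\mapsto\theta+1/2$ shows that $r$ is symmetric. The cosines are orthogonal, so its variance is $(1+\lambda)/[8(1-\lambda)]>0$. Consequently $|U|$ is not constant. The limit of $\sigma(p)$ is thus positive, and it is continuous in $\epsilon$ by dominated convergence.

At $\epsilon=8/9$ and $\kappa=1/12$, we have $|r|\le1$, $\operatorname{Var}r=1/4$, and $1-p=\psi(r)$ with $\psi(r)=e^{-1/(1+r)}$. For $0\le r\le1$, concavity gives $\psi(r)\ge(1-r)/e+r/\sqrt e$. The inequality $ye^{-y}\le1/e$ gives $\psi(-r)\le(1-r)/e$. The odd part of $\psi$ therefore has modulus at least $|r|/(2\sqrt e)$. It is uncorrelated with the even part, so

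$$\lim_{A\to0}\sigma(p)\ge\frac1{4\sqrt e}>0.15 .$$

Continuity in $\epsilon$ completes the proof. ∎

## 5. Conclusions

We have proved that parameter disorder, with no disorder in the connections, can generate the signatures of a chaotic Griffiths phase in the limits of infinite time and infinite size. In the network (8), any sufficiently weak uniform disorder creates an interval of couplings with chaos, infinite cluster susceptibility, and exponents $(\alpha,\beta)=(2,0)$. This interval does not shrink as the disorder vanishes, so the homogeneous limit is singular.

The theory also separates two sources of scale-free clustering. A response slope that passes through zero gives the exponent $2$, up to a logarithmic correction. An exponential tail of the crowding gives a coupling-dependent exponent such as (9). The second mechanism is the usual Griffiths balance, in which exponentially rare parameter values produce exponentially large clusters.

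For the Chialvo network, the fixed-window corollary is unconditional for a common initial state. With independent initial states and infinite observation time, Theorems 1–3 require locking, which we have not proved at the couplings studied in [6]. If it holds, it explains the reported $\beta\approx0$, and recurrent folds then exclude every asymptotic exponent other than $2$. Both properties can be tested by plotting $x_t(i)$ against $k_i$ and monitoring $C_t$. Small-world coupling is not covered by our results.
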